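\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\id}{\mathsf{id}}
\newcommand{\hid}{\_}
\newcommand{\inact}{\mathbf{0}}
\newcommand{\out}[2]{#1!\langle#2\rangle.\,}
\newcommand{\inp}[2]{#1?(#2).\,}
\newcommand{\store}[2]{\overline{#1}\triangleright[#2]}
\newcommand{\ifelse}[3]{\mathtt{if}\ #1\ \mathtt{then}\ #2\ \mathtt{else}\ #3}
\newcommand{\repl}{{*}}
\newcommand{\rn}[1]{\textup{[\textsf{#1}]}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\prv}{\mathsf{t}}
\newcommand{\prp}{\mathsf{p}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\prm}{\mathsf{prm}}
\newcommand{\aggr}{\mathsf{aggregate}}
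\newcommand{\diss}{\mathsf{disseminate}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\need}{\mathsf{need}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\wt}{\mathsf{weight}}
\newcommand{\wait}{\mathsf{wait}}
\newcommand{\Chk}{\mathsf{Check}}
\newcommand{\pub}[1]{{\uparrow}#1}
\newcommand{\yes}{\mathsf{yes}}
\newcommand{\no}{\mathsf{no}}
\newcommand{\cs}{\mathit{cs}}
\newcommand{\op}{\mathit{op}}

\title{Exact privacy by typing in the $\pi$-calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we strengthen the safety theorem for the Privacy calculus of
Kouzapas and Philippou to an equivalence. Their type system infers a permission
interface, and a system whose interface satisfies a privacy policy never
violates it. We infer a smaller interface and prove that it is exact. For every
well-typed system, it satisfies a policy if and only if the system respects the
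policy against an adversary that may also take over the restricted channels
shared with replicated processes. When no restricted channel is so shared, it
satisfies a policy if and only if the system is safe in the ordinary sense.
Replication, the creation of private stores and the data are all unbounded.
Checking the interface is PSPACE-complete, and coNP-complete when the nesting of
replication is bounded. The condition on channels cannot be dropped: with one
shared channel, used only as a lock, the safe systems are not recursively
enumerable, so no effective type system accepts exactly these systems.
\end{abstract}

\section{Introduction}

Systems that hold personal data are increasingly expected to demonstrate that
they treat these data as their privacy policies prescribe. A check of this kind
can go wrong in two ways. It may approve a system that violates the policy, or
it may reject a system that respects it. The second failure also has a cost for
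privacy, since the easiest way to have a rejected system approved is to grant it
permissions that it does not need.

\subsection{Privacy by typing}

Kouzapas and Philippou~\cite{KP17} introduced the Privacy calculus, a
$\pi$-calculus with groups~\cite{CGG05} extended with private data and with
stores that hold them. Their type system computes from a system an
\emph{interface}, which lists permissions for each of its components. Their main
theorem says that a system whose interface satisfies a policy never evolves into
an error system. The converse fails, because the interface accounts for every
construct in the text of the system, whether or not it can be reached. The later
type systems for this calculus and its relatives that we know
of~\cite{PS18,VKP26} also provide sufficient conditions only.

The objective of this paper is to determine how far the converse can be made to
hold. The answer depends on what a process shares with the replicas that it
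spawns. We call a system \emph{separated} if no replica uses a restricted
\emph{channel} created by one of its ancestors. Restricted \emph{references}, and
the stores behind them, may be shared freely. In particular, all systems without
restricted channels and all systems without replication are separated.

\subsection{Contribution}

\begin{description}
\item[Safety for runs]
In Section~\ref{sec:policy} we define safety as a bound on the permissions
exercised over a whole run. We also define the stronger notion of \emph{robust}
safety, in which the adversary may learn any restricted channel that a replica
shares with an ancestor. The two notions coincide on separated systems.

\item[Type system]
In Section~\ref{sec:types} we keep the types of~\cite{KP17} and replace the
inference of permissions. This gives a new interface $\Theta^*$.

\item[Soundness and Completeness]
Our main result is Theorem~\ref{thm:main}. For every well-typed system and every
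policy:
\begin{itemize}
\item $\Theta^*$ satisfies the policy if and only if the system is robustly safe;
\item if the system is separated, $\Theta^*$ satisfies the policy if and only if
the system is safe;
\item $\Theta^*$ satisfies the policy whenever the interface of~\cite{KP17} does.
\end{itemize}
Thus the safety theorem of~\cite{KP17}, read as in Remark~\ref{rem:reading},
holds with a weaker hypothesis, a stronger conclusion and a converse.

\item[Complexity]
The interface $\Theta^*$ can be computed, and separation decided, in polynomial
space. Checking a policy is PSPACE-complete, and coNP-complete for each fixed
nesting depth of replication (Theorems~\ref{thm:upper} and~\ref{thm:lower}).

\item[Optimality]
One would like an effective type system that is complete for ordinary safety on
the whole calculus. None exists, even for systems with a single channel
(Theorem~\ref{thm:lock}).
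\end{description}

\section{Overview of the Approach}

We begin with a safe system that the rules of~\cite{KP17} reject. We write
$\wait(r,c).P$ for $\inp{r}{x\otimes y}\ifelse{y=c}{P}{\inact}$, with $x,y$ fresh.

\begin{exa}\label{ex:consent}
A hospital records a patient's consent in a private store $\cs$. The patient may
withdraw consent any number of times. An auditor who sees consent withdrawn and
later granted suspects tampering, and sends the patient's file $r$ to the police
on a channel $a$:
\[
\begin{array}{l}
\mathsf{Hospital}\big[(\nu \cs)\big(\ \mathsf{Patient}[\,\store{\cs}{\id\otimes\yes}
 \mid \repl\,\out{\cs}{\id\otimes\no}\inact\,]\\[1mm]
\hspace{24mm}\|\ \mathsf{Audit}[\,\repl\,\wait(\cs,\no).\,\wait(\cs,\yes).\,\out{a}{r}\inact\,]\ \big)\big].
\end{array}
\]
The rules of~\cite{KP17} ask that the auditors be allowed to disseminate the file
to the police without limit. In fact the file is never sent. To see this it is not
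enough to know which values the store may hold. One must know their order.
\end{exa}

Our method rests on three observations. First, suppose that a replica interacts
with its surroundings only through stores and public names. Then another replica
can imitate it step by step, so a write that one replica can reach is available
from then on as often as needed. This is the copycat principle of parameterized
verification~\cite{EGM16}.

Second, a store may therefore be viewed as being in one of two modes. Either it
holds a value put there by its creator, which may be lost for good, or it is
\emph{open}, and a read may return any value that some replica is ready to write.
If we let the creator decide when the store opens, a replica never changes the
state of its ancestors.

Third, it then suffices to follow one branch of the tree of replicas at a time.
What happens on a branch takes a number of steps linear in the size of the
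system. Our typing judgements are about such branches.

A shared private channel defeats the first observation, because one message is
received by one replica only. This is the reason for the separation condition.

\section{Calculus}\label{sec:calculus}

\subsection{Syntax and types}

We recall the monadic calculus of~\cite{KP17}. Names $n$ are either channels $a$
or references $r$. We write $c$ for constants, $\id$ for identities and $\hid$ for
the hidden identity.
\[
\begin{array}{c}
\iota ::= \id \mid \hid \mid x \qquad \delta ::= c\mid x\qquad u ::= n\mid x\\[1mm]
t ::= u\mid c\mid \iota\otimes\delta\qquad k ::= x\mid x\otimes y\mid \hid\otimes x
\qquad w ::= \iota\otimes\delta\mid\bot\\[1mm]
P ::= \inact \;\big|\; \out{u}{t}P \;\big|\; \inp{u}{k}P \;\big|\; (\nu n)P
 \;\big|\; P\mid P \;\big|\; \repl P \;\big|\; \ifelse{t=t}{P}{P} \;\big|\; \store{r}{w}\\[1mm]
S ::= \G[P] \;\big|\; \G[S] \;\big|\; S\,\|\,S \;\big|\; (\nu n)S
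\end{array}
\]
Systems have no free variables, and their bound names are distinct. The content
$\bot$ denotes an uninitialised store, which~\cite{KP17} writes with free
variables $x\otimes y$. Values $v$ are closed terms. The substitution $\{v/k\}$ is
defined when $v$ has the shape of $k$: the placeholder $x$ accepts any value,
$x\otimes y$ accepts $\id\otimes c$, and $\hid\otimes x$ accepts $\hid\otimes c$.

The types are $T::=\prv[\g]\mid\prp[\g]\mid\G[T]$, where $\g$ is a ground type,
$\prv$ a type of private data, $\prp$ a purpose and $\G$ a group. There are
infinitely many identities, constants of each ground type, and channels and
references of each type $\G[T]$. A value \emph{fits} $\G[T]$ if it is a name of that
type. It fits $\prp[\g]$ if it is a constant $c$ of ground type $\g$, and it fits
$\prv[\g]$ if it is $\id\otimes c$ or $\hid\otimes c$ for such a $c$.

Throughout, $S$ is a system that is well typed in~\cite{KP17}, with a fixed
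derivation. Its size, including the types, is $N$. Except when we compare the two
interfaces, we use only two consequences of typing.
\begin{description}
\item[(W1)] A subject of type $\G[T]$ has objects of type $T$. Hence, as in any
sorted calculus, if the environment supplies only values that fit, then every
value sent or stored fits the type carried by its subject.
\item[(W2)] Each reference has at most one store in $S$. No replication stands
between this store and the binder of the reference, or above the store if the
reference is free.
\end{description}
Property (W2) expresses the linearity of the reference environment
of~\cite{KP17}.

A \emph{component} $\kappa$ of $S$ is an occurrence of a subterm $\G[P]$ with $P$ a
process. Its \emph{path} is the list of the groups that enclose $P$. During
computation, each occurrence of a construct remembers its component and its
types. Groups do not affect transitions, so we may erase them and read $\|$ as
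$\mid$.

\subsection{Semantics}

We present the semantics as a machine that records which replica each thread
belongs to. An \emph{instance} $I$ is a node of the infinitely branching tree
$\mathbb{N}^*$, with root $\varepsilon$. Every instance counts among its own
ancestors; the others are its \emph{proper} ancestors. The name that $I$ creates at
the binder $(\nu n)$ is written $n^I$. It is \emph{local} and \emph{owned} by $I$.
All other names are \emph{global}.

A configuration consists of a finite set of threads $I{:}P$, a partial map $M$ from
references to contents, and a set $K$ of \emph{published} local names. A value is
\emph{public} unless it is a local name outside $K$. Initially the only thread is
$\varepsilon{:}S$, and $M$ and $K$ are empty. We write $v\approx\id\otimes c$ if $v$ is
$\id\otimes c$ or $\hid\otimes c$. We say that $M(r)$ \emph{admits} $\id$ if it is
$\bot$ or has identity $\id$.

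\begin{figure}[t]
\small
\[
\begin{array}{l@{\quad}l@{\quad}l}
\rn{Spawn} & I{:}\repl P\to I{:}\repl P,\ J{:}P & J\text{ an unused child of }I\\[1mm]
\rn{Par} & I{:}P\mid Q\to I{:}P,\ I{:}Q\\[1mm]
\rn{New} & I{:}(\nu n)P\to I{:}P\{n^I/n\}\\[1mm]
\rn{If} & I{:}\ifelse{v=v'}{P_1}{P_2}\to I{:}P_i & i=1\text{ iff }v=v'\\[1mm]
\rn{Store} & I{:}\store{r}{w}\to\text{no thread} & w\text{ is }\bot\text{ or }\id\otimes c;\ \ M(r):=w\\[1mm]
\rn{Com} & I{:}\out{a}{v}P,\ J{:}\inp{a}{k}Q\to I{:}P,\ J{:}Q\{v/k\}\\[1mm]
\rn{Read} & I{:}\inp{r}{k}P\to I{:}P\{v/k\} & v\approx\id\otimes c=M(r)\\[1mm]
\rn{Write} & I{:}\out{r}{v}P\to I{:}P & v\approx\id\otimes c,\ M(r)\text{ admits }\id;\ \ M(r):=\id\otimes c\\[1mm]
\rn{In} & I{:}\inp{n}{k}P\to I{:}P\{v/k\} & n\text{ and }v\text{ public}\\[1mm]
\rn{Out} & I{:}\out{n}{v}P\to I{:}P & n\text{ public};\ \ v\text{ becomes public}\\[1mm]
\rn{Env} & \text{threads unchanged} & r\text{ public},\ M(r)\text{ admits }\id;\ \ M(r):=\id\otimes c\\[2mm]
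\hline\\[-2mm]
\rn{Leak} & \text{threads unchanged} & \text{a thread of a proper descendant of }I\text{ is a}\\
&&\text{prefix with subject }a^I;\ \ a^I\text{ becomes public}
\end{array}
\]
\caption{The machine. Values chosen in \rn{In} and \rn{Env} must fit their types.}
\label{fig:machine}
\end{figure}

\begin{defi}[Runs and Separation]
A \emph{robust run} of $S$ is a finite sequence of steps of
Figure~\ref{fig:machine} from the initial configuration. A \emph{run} is a robust
run without \rn{Leak}. The system $S$ is \emph{separated} if \rn{Leak} is not
enabled after any run.
\end{defi}

A separated system has the same runs and robust runs. Note that \rn{Leak} applies
only to channels, and that a store never changes its identity once it has one.

The machine makes explicit the administrative moves that are implicit in the
labelled transition system of~\cite{KP17}. It covers that system in the following
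sense.

\begin{prop}\label{prop:lts}
Suppose that $S$ evolves to $S'$ in the transition system of~\cite{KP17}, by
actions whose input values fit their types. Write $S'$ as
$(\nu\tilde m)(P_1\mid\dots\mid P_q)$, where each $P_i$ is a prefix, conditional,
replication or store. Then some run ends in a configuration whose threads and
stores are the $P_i$, up to threads $\inact$ and a renaming that sends $\tilde m$
to non-public names and the free names to public ones.
\end{prop}

\begin{proof}
By induction on the number of transitions, applying \rn{Par}, \rn{New} and
\rn{Store} whenever possible. The derivation of a transition has one axiom or two
dual axioms. Each use of the replication rule in it is matched by \rn{Spawn}, and
each use of a conditional rule by \rn{If}. A pair of dual axioms is then matched by
\rn{Com}, \rn{Read} or \rn{Write}. A single axiom has a free subject. It is matched
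by \rn{In} or \rn{Out} for a prefix, by \rn{Env} for the input of a store, and by no
step for the output of a store. Scope extrusion is the publication in \rn{Out}.
\end{proof}

\section{Privacy Policy}\label{sec:policy}

\subsection{Budgets and interfaces}

A policy $\Pol$ assigns to each private type $\prv$ a tree of groups whose nodes
carry permissions. The permission $\diss\ \G$ comes with a bound in
$\mathbb{N}\cup\{\omega\}$, and a node may also carry the prohibition
$\mathsf{no\ dissemination}$. We call a triple $e=(\kappa,\prv,\prm)$ of a component,
a private type and a permission a \emph{charge}.

The policy determines a \emph{budget} $b(e)$ for each charge. Collect the
permissions along the path of $\kappa$ in the tree for $\prv$, adding up the bounds
of equal dissemination permissions. If the path is not in the tree, collect
nothing. Then delete $\diss\ \G$ if some node on the path carries
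$\mathsf{no\ dissemination}$ and $\G$ does not occur in the subtree of that node.
The budget is the bound for a remaining dissemination permission, $\omega$ for any
other remaining permission, and $0$ otherwise.

An \emph{interface} is a function from charges to $\mathbb{N}\cup\{\omega\}$. It
\emph{satisfies} $\Pol$ if it is pointwise at most $b$. The interface $\Theta$
of~\cite{KP17} is such a function: it gives the inferred bound for a dissemination
permission, $\omega$ for any other inferred permission, and $0$ otherwise.

\subsection{Safe systems}

Each prefix, conditional and store of a component $\kappa$ \emph{carries} the charges
$(\kappa,\prv,\prm)$ given by the following table. The last column refers to the
clauses in the definition of error systems in~\cite[Section~6.3]{KP17}.
\begin{center}\small
\begin{tabular}{lll}
\hline
construct & $\prm$ & clauses\\
\hline
input on a subject of type $\G[\prv[\g]]$ & $\mathsf{read}$ & 1\\
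the same, with placeholder $x\otimes y$ & $\mathsf{readId}$ & 5\\
output on a subject of type $\G[\prv[\g]]$ & $\mathsf{update}$ & 2\\
input on a subject of type $\G[\G'[\prv[\g]]]$ & $\mathsf{reference}$ & 3\\
output on a subject of type $\G[\G'[\prv[\g]]]$ & $\diss\ \G$ & 4, 10, 11\\
store for data of type $\prv[\g]$ & $\mathsf{store}$ & 6\\
test of $\prv[\g]$ data against a constant of type $\prp[\g]$ & $\mathsf{usage}\{\prp\}$ & 8\\
test of anonymous $\prv[\g]$ data against identified $\prv'[\g]$ data & $\mathsf{identify}\{\prv'\}$ & 9\\
\hline
\end{tabular}
\end{center}
An occurrence is \emph{activated} in $I$ if at some moment it is the head of a thread
of $I$.

\begin{defi}[Safety]
Let $\rho$ be a robust run and $e=(\kappa,\prv,\prm)$. If $\prm\ne\aggr$, then
$\cost_\rho(e)$ is the number of pairs of an instance and an occurrence carrying $e$
that is activated in it. If $\prm=\aggr$, then $\cost_\rho(e)$ is $1$ if at the end of
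$\rho$ two stores of $\kappa$, at least one of type $\prv$, have the same identity, and
$0$ otherwise. Put
\[
\need(e)=\sup\{\cost_\rho(e):\rho\text{ a run}\},\qquad
\need^+(e)=\sup\{\cost_\rho(e):\rho\text{ a robust run}\}.
\]
The system is \emph{safe} for $\Pol$ if $\need\le b$, and \emph{robustly safe} if
$\need^+\le b$.
\end{defi}

By Proposition~\ref{prop:lts}, a safe system never evolves into an error system under
clauses 1--9 or~11. Indeed, each of these clauses exhibits an activated construct, or in
clause~7 a pair of stores, whose charge has budget $0$. Our notion is stricter than
these clauses. For example, $\G[\repl\inp{r}{k}\inact]$ reads $r$ for ever, but is never
an error system, since its input is always under a replication.

\begin{rem}\label{rem:reading}
Some points in~\cite{KP17} need interpretation or correction. We compare with that
paper under the following reading.
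\begin{enumerate}
\item Inputs fit their types, and a subterm of a derivative has the types of the
occurrence it descends from.
\item Clause 10 counts prefixes in the text of a process; as printed, it counts
outputs of data rather than of references. We replace it by the property that it stands
for, namely the bound on disseminations in a run.
\item The deletion in the definition of $b$ is needed for clause 11. The policy
\[
\prv\gg\G_1\{\diss\ \G_3\ 1\}[\G_2\{\mathsf{no\ dissemination}\}]
\]
is well formed in~\cite{KP17}. Without the deletion it is satisfied by
$\G_1[\G_2[\out{a}{r}\inact]]$ with $a:\G_3[\G[\prv[\g]]]$, which is an error system.
\item Rule \rn{TId} and clause 9 attach $\mathsf{identify}$ to different types. We follow
the clause, as does the worked example of~\cite{KP17}.
\end{enumerate}
The rules of~\cite{KP17} also infer $\mathsf{readId}$ in places where no error clause
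asks for it. These charges may be added to the table without changing any proof below.
\end{rem}

\section{Type System}\label{sec:types}

We first modify the machine so that replicas have no effect on their ancestors. Whatever
is needed from a replica becomes a \emph{demand}. The typing rules then establish which
demands can be met.

\subsection{Abstract runs}

\begin{defi}[Offers]
A thread of an instance $J$ \emph{makes the offer}
\begin{itemize}
\item $r!v$, if it is $\out{r}{v}P$ and $r$ is a reference owned by a proper ancestor of $J$;
\item $\pub{n}$, if $n$ is owned by a proper ancestor of $J$, and either the thread is
$\out{u}{n}P$ with $u$ public, or $n$ is a channel and the thread is a prefix with
subject $n$.
\end{itemize}
The \emph{owner} of the offer is the owner of $r$ or $n$, respectively.
\end{defi}

\begin{defi}[Abstract Runs]
The \emph{abstract machine} has the further store contents $\id\otimes\star$, called
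\emph{open}, which have identity $\id$. It has the rules \rn{Spawn}, \rn{Par}, \rn{New},
\rn{If} and \rn{Store}. It also has the following rules, with an added condition:
\begin{itemize}
\item \rn{Com}, if $I=J$;
\item \rn{Read}, if $r$ is local (and, as before, $M(r)=\id\otimes c$ for a constant $c$);
\item \rn{Write}, if $I$ owns $r$;
\item \rn{In}, unless $v$ is a local name whose owner is not an ancestor of $I$;
\item \rn{Out}, if $v$ is public or owned by $I$.
\end{itemize}
In place of \rn{Env} and \rn{Leak} it has four new rules, in which all chosen values fit
their types.
\begin{itemize}
\item \rn{Get}: $I{:}\inp{r}{k}P\to I{:}P\{v/k\}$, if $r$ is local, $M(r)=\id\otimes\star$,
and $v,v'\approx\id\otimes c$ for some $c$. The step \emph{demands} $r!v'$.
\item \rn{Put}: $I{:}\out{r}{v}P\to I{:}P$, if a proper ancestor of $I$ owns $r$,
$M(r)=\id\otimes\star$ and $v\approx\id\otimes c$ for some $c$. The store is unchanged.
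\item \rn{Open}: $M(r):=\id\otimes\star$, if $M(r)$ admits $\id$ and is not open. If $r$ is
not public, the step demands an offer $r!v$ with $v\approx\id\otimes c$ for some $c$.
\item \rn{Pub}: a local name $n$ that has been created and is not public is added to $K$.
The step demands $\pub{n}$.
\end{itemize}
An \emph{abstract run} is a finite sequence of such steps from the initial configuration.
Each step records its rule, the occurrences and values involved, and its demand. Demands
are not checked.
\end{defi}

Each step belongs to one instance: \rn{Spawn} to the new instance, \rn{Open} to the
instance that installed the store, \rn{Pub} to the owner of $n$, and any other step to the
instance of its threads. The \emph{state} of an instance consists of its threads, the stores
it has installed, and its published names.

\begin{lem}[Locality]\label{lem:local}
In an abstract run, a step of $I$ changes only the state of $I$. Whether it is possible, and
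what it does, depend only on the states of the ancestors of $I$. The offer it demands is
owned by an ancestor of $I$.
\end{lem}

\begin{proof}
Every local name in a thread of $I$ is owned by an ancestor of $I$. This follows by induction,
since stores hold no names and \rn{Com} and \rn{In} are restricted. By (W2), the store of a
local reference is installed by its owner. The claims now follow by inspection of the rules.
\end{proof}

For an abstract run $s$, let $s|I$ be the subsequence of the steps that belong to ancestors of
$I$. By Lemma~\ref{lem:local} it is again an abstract run.

\begin{defi}[Histories]
A \emph{history} is an abstract run whose instances lie on one branch. We identify these
instances with their depths $0,1,\dots$, called \emph{levels}, and rename local names
accordingly.
\end{defi}

Thus $s|I$ is a history, and $h|j$ is the part of a history $h$ at levels up to $j$. The
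\emph{level} of an offer is that of its owner. We write $\sqsubseteq$ for the prefix order.

\begin{lem}\label{lem:length}
A history activates each occurrence at most once and has at most $3N$ steps.
\end{lem}

\begin{proof}
The instances of a branch are spawned from strictly nested replications. An occurrence is
activated only in an instance of its innermost enclosing replication, or in the root if there
is none, and at most once there. Each step other than \rn{Open} and \rn{Pub} consumes an
occurrence or spawns from one, and each occurrence serves in this way at most once. There are
at most $N$ steps \rn{Pub}. Each \rn{Open} follows its own \rn{Store} or \rn{Write}, so there
are at most $N$ of these too.
\end{proof}

\subsection{Typing rules}

We use two kinds of judgement. The first is $\eta\vdash o$, where $o$ is an offer of some level
$j$ and $\eta$ is a history with levels at most $j$. It says that $o$ is available after $\eta$.
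If $s_1\alpha s_2$ is an abstract run and the step $\alpha$ demands an offer $o$ owned by $I$, we
say that $\alpha$ \emph{requires} the judgement $s_1|I\vdash o$. The second kind is $\vdash h$,
read as ``the history $h$ is \emph{justified}''. Write $h\Downarrow o$ if some thread makes the
offer $o$ at the end of $h$. The rules, read inductively, are
\[
\rn{THist}\ \frac{\text{all judgements required by steps of }h}{\vdash h}
\qquad\quad
\rn{TOffer}\ \frac{\vdash h\qquad h\Downarrow o\qquad h|j\sqsubseteq\eta}{\eta\vdash o}
\]
where $j$ is the level of $o$. The premise $h$ of \rn{TOffer} agrees with $\eta$ on the owner of
$o$ and its ancestors, and chooses its own replicas below the owner.

Activations and costs are defined for histories as they are for runs.

\begin{defi}[Exact Interface]
Let $e=(\kappa,\prv,\prm)$ and let $h$ be a history. We put $\wt_h(e)=\cost_h(e)$, with two
exceptions.
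\begin{itemize}
\item If $\prm\ne\aggr$ and an occurrence carrying $e$ is activated at a positive level, then
$\wt_h(e)=\omega$.
\item If $\prm=\aggr$ and a store of $\kappa$ of type $\prv$, installed at a positive level, has an
identity at the end of $h$, then $\wt_h(e)=1$.
\end{itemize}
The \emph{exact interface} of $S$ is $\Theta^*(e)=\max\{\wt_h(e):\ \vdash h\}$.
\end{defi}

The maximum exists, since weights lie in $\{0,\dots,N\}\cup\{\omega\}$.

\section{Soundness and Completeness}

In this section we prove that $\Theta^*=\need^+$. We first turn runs into derivations, and then
derivations into runs.

\subsection{From runs to derivations}

\begin{lem}[Normalisation]\label{lem:normal}
For every robust run there is a robust run with the same activations and the same final threads
and stores, in which \rn{Com} is used only with $I=J$, and every non-public name in a thread is
owned by an ancestor of the instance of that thread.
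\end{lem}

\begin{proof}
We copy the steps one at a time, keeping the same threads and stores and a possibly larger $K$.
Enlarging $K$ disables no rule. The condition on names is preserved by every step except \rn{Com}
with $I\neq J$. If the channel of such a step is not public, it is owned by a common ancestor of $I$
and $J$. This is a proper ancestor of one of them, so \rn{Leak} can publish the channel. We then
replace the step by \rn{Out} followed by \rn{In}, which is possible by (W1).
\end{proof}

\begin{lem}[Projection]\label{lem:proj}
Let $\rho$ be a robust run and $J_0$ one of its instances. There is a justified history, with one
level for each ancestor $I$ of $J_0$, in which $I$ has the same activations as in $\rho$ and the
stores of $I$ end with the same identities. The final threads of $I$ are also the same, up to a
renaming of the local names that are not owned by ancestors of $I$.
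\end{lem}

\begin{proof}
We may assume that $\rho$ is as in Lemma~\ref{lem:normal}. For each local name of $\rho$ choose a
distinct global name, of the same kind and type, that does not occur in $\rho$. Let $\varphi_I$
replace by these substitutes the local names that are not owned by an ancestor of $I$. The map
$\varphi_I$ is injective on the values of $\rho$ and fixes the non-public names in threads of $I$.
It sends a public value to a public value that the abstract rule \rn{In} allows for $I$.

We translate $\rho$ step by step into an abstract run $s$, with the following invariant.
\begin{enumerate}
\item[(i)] The abstract threads of $I$ are the images under $\varphi_I$ of its real threads, and $K$
is the same on both sides.
\item[(ii)] The same stores are installed. Corresponding stores are both $\bot$ or have the same identity.
\item[(iii)] Suppose that $r$ is not public and really holds $\id\otimes c$. Then either the abstract
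store holds $\id\otimes c$, or it is open and an offer $r!v$ with $v\approx\id\otimes c$ has already been
made in $s$.
\end{enumerate}
The cases are as follows.
\begin{itemize}
\item \rn{Spawn}, \rn{Par}, \rn{New}, \rn{If}, \rn{Store}, \rn{Com} and \rn{In} are copied. For \rn{If} we
use injectivity. For \rn{Spawn}, the maps $\varphi_I$ and $\varphi_J$ agree on $P$, because no name owned
by $J$ exists yet.
\item \rn{Out} is copied. If its object is a non-public name $n$ owned by another instance, that instance
is a proper ancestor and the thread makes the offer $\pub{n}$. In this case we first insert \rn{Pub}.
\item \rn{Leak} becomes \rn{Pub}, or no step if the channel is already public. The thread that enables
\rn{Leak} makes the demanded offer.
\item On a public reference, \rn{Read} becomes \rn{In}, \rn{Write} becomes \rn{Out}, and \rn{Env} becomes
no step. If the real step initialises the store, we add an \rn{Open} with the same identity. It has no demand.
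\item On a non-public reference, \rn{Read} becomes \rn{Read} or \rn{Get}, according to (iii). A \rn{Write}
by the owner is copied.
\item A \rn{Write} of $v$ on a non-public $r$ by any other instance comes from a proper descendant of the
owner, whose thread makes the offer $r!v$. If the store is not open, we insert an \rn{Open} that demands
this offer. We then apply \rn{Put}.
\end{itemize}
Each case preserves the invariant. Moreover, every demand in $s$ is an offer that was made at some point
before the demanding step.

We show by induction along $s$ that every required judgement is derivable. Let $s=s_1\alpha s_2$, where
$\alpha$ demands an offer $o$ owned by $I$, of depth $j$. A thread of some proper descendant $J$ of $I$ makes
the offer $o$ after some prefix $s_0$ of $s_1$. Put $h=s_0|J$. By Lemma~\ref{lem:local}, $h\Downarrow o$, and the
steps of $h$ require the same judgements as they do in $s$. So $\vdash h$ by the induction hypothesis. Since
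$h|j=s_0|I\sqsubseteq s_1|I$, rule \rn{TOffer} gives $s_1|I\vdash o$.

It follows that $s|J_0$ is justified. It has the stated properties by (i) and (ii).
\end{proof}

\subsection{From derivations to runs}

\begin{lem}[Grafting]\label{lem:graft}
Let $s_1s_2$ be an abstract run, $I$ one of its instances, of depth $j$, and $h$ a history with
$h|j\sqsubseteq s_1|I$. The steps of $h$ at levels greater than $j$ can be inserted into $s_1$, as steps of a
branch of unused instances below $I$, so that:
\begin{enumerate}
\item the result is an abstract run;
\item the old steps have the same effects and require the same judgements as before;
\item the new steps require the judgements that they require in $h$;
\item from the start of $s_2$ on, the new instances are in their final states in $h$.
\end{enumerate}
\end{lem}

\begin{proof}
Each step of $h|j$ corresponds to a step of $s_1$. Insert each step of level greater than $j$ immediately
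after the counterpart of the last step of $h|j$ that precedes it in $h$, or at the beginning if there is none.
Keep the inserted steps in their order. No old instance has a new ancestor, so the old steps are unaffected, by
Lemma~\ref{lem:local}. A new step is preceded, on the new branch and the ancestors of $I$, by exactly the steps
that precede it in $h$. By the same lemma it is possible, has the same effect and requires the same judgement.
\end{proof}

\begin{lem}[Realisation]\label{lem:real}
Let $s$ be an abstract run whose required judgements are all derivable. There is a robust run that has all the
activations of $s$, and that ends with all the final threads of $s$ present and with the stores of $s$ having the
same identities.
\end{lem}

\begin{proof}
Say that a thread \emph{supplies} a demanding step if it makes the demanded offer when the step is taken and is
never consumed in the abstract run. We first extend $s$ by grafting until every demanding step has a supplier of
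its own in an added instance.

We claim that a step $\alpha$ whose judgement $\eta\vdash o$ has a derivation of height $H$ can be supplied in this
way, together with all the steps added in the process. The proof is by induction on $H$. Let $\vdash h$ be the premise
of the derivation, and graft $h$ before $\alpha$, at the owner of $o$. The thread that witnesses $h\Downarrow o$ lies in
a new instance and is never consumed. It still makes its offer at $\alpha$, because $K$ only grows. So it supplies
$\alpha$. The finitely many new demanding steps require judgements with derivations of height less than $H$, and we
apply the induction hypothesis to each in turn. Later grafts do not disturb earlier suppliers, and each graft provides
one supplier, so the suppliers are distinct. This proves the claim. We apply it to each demanding step of $s$.

We now execute the extended run on the real machine. The invariant is that all abstract threads are present, except for
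the suppliers already used, that $K$ is the same, and that the stores are the same, except that an open store
$\id\otimes\star$ really holds some $\id\otimes c$. A step by a rule common to both machines is copied. For the other rules:
\begin{itemize}
\item \rn{Put} is a real \rn{Write}. The store keeps its identity.
\item \rn{Get} is a \rn{Write} by its supplier, followed by a \rn{Read}.
\item \rn{Open} is a \rn{Write} by its supplier, with the chosen identity, or \rn{Env} if there is no demand.
\item \rn{Pub} is an \rn{Out} by its supplier, or a \rn{Leak} enabled by its supplier.
\end{itemize}
The continuations of the suppliers are left idle. Each case preserves the invariant.
\end{proof}

\subsection{System Safety}

\begin{thm}[Exactness]\label{thm:exact}
For every well-typed system, $\Theta^*=\need^+$.
\end{thm}

\begin{proof}
Fix $e=(\kappa,\prv,\prm)$. To show $\need^+(e)\le\Theta^*(e)$, let $\rho$ be a robust run. We apply
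Lemma~\ref{lem:proj} at a suitable instance.

Suppose $\prm\ne\aggr$. If an occurrence carrying $e$ is activated in some $J\neq\varepsilon$, projecting at $J$ gives a
justified history of weight $\omega$. Otherwise, projecting at $\varepsilon$ gives one of weight $\cost_\rho(e)$. Suppose
instead that $\prm=\aggr$ and $\cost_\rho(e)=1$. Let $I$ install the store of type $\prv$ and $J$ the other store. If
$I\ne\varepsilon$ we project at $I$. Otherwise we project at $J$, and the history contains both stores. In either case its
weight is $1$.

For the converse, let $\vdash h$. Lemma~\ref{lem:real} gives $\need^+(e)\ge\cost_h(e)$, so only the two exceptional weights
remain. By Lemma~\ref{lem:graft} with $j=0$, we may graft any number of copies of $h$ onto $h$ at the root, and all required
judgements stay derivable. In the first exceptional case, $m$ copies give at least $m$ activations that carry $e$. In the
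second, one copy gives a second store of $\kappa$ with the same identity. Lemma~\ref{lem:real} then shows that $\need^+(e)$ is
$\omega$ or $1$, respectively.
\end{proof}

\begin{prop}\label{prop:cons}
If $\Theta$ is the interface inferred by the rules of~\cite{KP17}, then $\Theta^*\le\Theta$.
\end{prop}

\begin{proof}
Let $h$ be a history. The rules of~\cite{KP17} put the charges of every occurrence into the interface of its component. They
add up dissemination bounds, and turn a positive bound under a replication into $\omega$. By Lemma~\ref{lem:length}, this gives
$\wt_h(e)\le\Theta(e)$ for permissions other than $\aggr$.

Let $\wt_h(\kappa,\prv,\aggr)=1$. If $\kappa$ has a store of type $\prv$ under a replication, then rule \rn{TRepl}
of~\cite{KP17} infers $\aggr$ for $\prv$. Otherwise $h$ installs a store of type $\prv$ at level $0$, and another store of
$\kappa$ with the same identity. The smallest subterm that contains both is executed once, at level $0$, so it is a parallel
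composition and not a conditional. The identity fields of the two stores are equal, or one of them is a variable. This is the
condition under which rule \rn{TPar} of~\cite{KP17} infers $\aggr$ for $\prv$.
\end{proof}

\begin{thm}[Safety and Completeness]\label{thm:main}
Let $S$ be a well-typed system and $\Pol$ a policy.
\begin{enumerate}
\item $\Theta^*$ satisfies $\Pol$ if and only if $S$ is robustly safe for $\Pol$. In this case $S$ is safe for $\Pol$.
\item If $S$ is separated, then $\Theta^*$ satisfies $\Pol$ if and only if $S$ is safe for $\Pol$.
\item If the interface of~\cite{KP17} satisfies $\Pol$, then so does $\Theta^*$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $\need\le\need^+=\Theta^*\le\Theta$ by Theorem~\ref{thm:exact} and Proposition~\ref{prop:cons}. The first inequality is
an equality for separated systems.
\end{proof}

In particular, a component of a separated system can exercise a permission either at most $N$ times or unboundedly often. The
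typing rules also tell us whether part 2 of the theorem applies.

\begin{prop}\label{prop:sep}
The system $S$ fails to be separated if and only if some justified history ends with a thread that is a prefix whose subject is a
channel owned by a smaller level.
\end{prop}

\begin{proof}
Rule \rn{Leak} is enabled after some run if and only if it is enabled after some robust run, as we see by stopping before the first
\rn{Leak}. Now apply Lemmas~\ref{lem:proj} and~\ref{lem:real}.
\end{proof}

\section{Complexity and Optimality}

\subsection{Computing the interface}

We call identities, constants and global names \emph{atoms}. The \emph{sorts} of atoms are the identities, the constants of a given
ground type, and the channels or the references of a given type. A step introduces at most two new atoms. By Lemma~\ref{lem:length}, a
history therefore contains at most $6N$ atoms that do not occur in $S$. The \emph{pool} consists of the atoms of $S$, together with $6N$
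further identities and $6N$ further atoms of each other sort whose type occurs in $S$.

\begin{lem}[Finite Pool]\label{lem:pool}
Every justified history can be renamed, by a permutation of atoms that preserves its weights, into a history with a derivation that uses
only atoms of the pool.
\end{lem}

\begin{proof}
A permutation of atoms that preserves sorts and fixes the atoms of $S$ preserves weights, and maps derivations to derivations of the same
height. For each history $h$ there is such a permutation $\sigma_h$ that moves the atoms of $h$ into the pool and fixes those of them that
are already there.

It remains to show that a derivable judgement $\eta\vdash o$ over the pool has a derivation over the pool. We use induction on the height.
Let $\vdash h$ be the premise and $j$ the level of $o$. The atoms of $h|j\sqsubseteq\eta$ and of $o$ lie in the pool and occur in $h$ or $S$, so
$\sigma_h$ fixes them. Hence $\sigma_h(h)$ is also a premise for $\eta\vdash o$. The judgements that it requires are over the pool and have
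lower derivations.
\end{proof}

\begin{thm}[Upper Bounds]\label{thm:upper}
The interface $\Theta^*$ can be computed, and robust safety and separation can be decided, in polynomial space. For each fixed bound on the
nesting depth of replication, robust safety is in \textup{coNP}.
\end{thm}

\begin{proof}
We work over the pool. Histories then have polynomial size, can be recognised in polynomial time, and can be enumerated in polynomial space.
There are polynomially many offers. By Lemma~\ref{lem:pool}, Theorem~\ref{thm:main} and Proposition~\ref{prop:sep}, it suffices to decide
$\vdash h$.

Let the level of $\eta\vdash o$ be that of $o$. For a set $A$ of such judgements, of levels less than $j$, let $D_j(A)$ be the set of
judgements derivable from the hypotheses $A$ when \rn{TOffer} is used only for conclusions of level at least $j$. We define a procedure
$\Chk(h,j,A)$ that accepts if and only if all judgements required by $h$ are in $D_j(A)$. Then $\vdash h$ is decided by $\Chk(h,0,\emptyset)$.
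\begin{enumerate}
\item If $h$ has no level $j$, accept if and only if all judgements required by $h$ are in $A$.
\item Otherwise start with $B=\emptyset$. Search for a prefix $\eta$ of $h|j$, an offer $o$ of level $j$ with $(\eta\vdash o)\notin B$, and a
history $h'$ such that $h'\Downarrow o$, $h'|j\sqsubseteq\eta$ and $\Chk(h',j+1,A\cup B)$ accepts. Add $\eta\vdash o$ to $B$, and repeat until
nothing can be added.
\item Return $\Chk(h,j+1,A\cup B)$.
\end{enumerate}

We prove correctness by downward induction on $j$. Case 1 is clear, and it always applies when $j$ exceeds the nesting depth $d$ of replication.
Otherwise $B\subseteq D_j(A)$ throughout, so $D_{j+1}(A\cup B)\subseteq D_j(A)$, and acceptance is correct.

For the converse, let $B$ be the final set. We claim that every judgement $\eta\vdash o$ in $D_j(A)$ of level $i\ge j$, with $\eta|j\sqsubseteq h|j$,
lies in $D_{j+1}(A\cup B)$. We use induction on its derivation. Its premise $h'$ satisfies $h'|i\sqsubseteq\eta$, hence $h'|j\sqsubseteq h|j$. So each
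judgement required by $h'$ either has level less than $j$ and lies in $A$, or is covered by the induction hypothesis. In both cases it lies in
$D_{j+1}(A\cup B)$. If $i>j$, the claim follows by \rn{TOffer}. If $i=j$, then $\Chk(h',j+1,A\cup B)$ accepts, and $\eta\vdash o$ is in $B$ because the
loop has ended. The claim applies to the judgements of level at least $j$ required by $h$, which completes the proof of correctness.

The recursion has depth at most $d+2$. Each call keeps a history $h'$ and a set $B$ of polynomially many judgements. Thus polynomial space suffices.

For fixed $d$, a violation can be found in nondeterministic polynomial time. Guess a charge and a history $h$ whose weight exceeds the budget. Run
the procedure, guessing the successful triples $(\eta,o,h')$ and the moment to stop, and reject if a recursive call rejects. Acceptance remains
correct, since its proof did not use that $B$ is maximal. Each call makes polynomially many recursive calls, so the time is $N^{O(d+1)}$.
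\end{proof}

\subsection{Lower bounds}

The systems in this and the next subsection have one component, with group $\G$. Their constants have type $\prp[\g]$, their data have type
$\prv[\g]$, and their references have type $\G[\prv[\g]]$. The one exception is a free reference $f:\G[\prv'[\g]]$, which occurs only in
$\mathit{Bad}=\inp{f}{\hid\otimes z}\inact$. The policy is fixed: it grants unlimited budgets on $\prv$ and none on $\prv'$. So a system is unsafe
exactly when $\mathit{Bad}$ can be activated.

We use a free reference $\mathit{in}$, from which any value can be read, and the abbreviations
\[
[y=c]P=\ifelse{y=c}{P}{\inact},\qquad (\nu r{:=}c)P=(\nu r)(\store{r}{\id\otimes c}\mid P).
\]
Every test compares a datum with a constant or with another datum. Such tests are typed by rules \rn{TUse} and \rn{TEqP} of~\cite{KP17}.

\begin{thm}[Lower Bounds]\label{thm:lower}
Safety and robust safety are \textup{PSPACE}-hard for systems without channels. They are \textup{coNP}-hard for systems without channels and without
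replication.
\end{thm}

\begin{proof}
These systems are separated, so the two notions agree. We reduce from the truth of quantified Boolean formulas~\cite{SM73}. Let the formula be
$Q_1y_1\dots Q_my_m\,(C_1\wedge\dots\wedge C_q)$, where each clause $C_i$ is a set of literals $y_l=c$ with $c\in\{0,1\}$. We define processes $F_l[X]$
with one hole $X$. First,
\[
F_{m+1}[X]=(\nu r_1{:=}0)\cdots(\nu r_q{:=}0)\Big(\prod_{i}\prod_{(y_l=c)\in C_i}[y_l=c]\,\out{r_i}{\id\otimes1}\inact\ \Big|\
\wait(r_1,1)\dots\wait(r_q,1).X\Big).
\]
If $Q_l=\exists$, put $F_l[X]=\inp{\mathit{in}}{x_l\otimes y_l}F_{l+1}[X]$. If $Q_l=\forall$, put
\begin{align*}
F_l[X]&=(\nu p_0{:=}0)(\nu p_1{:=}0)\big(\repl\,\inp{\mathit{in}}{x_l\otimes y_l}F_{l+1}[X_l]\ \big|\ \wait(p_0,1).\wait(p_1,1).X\big),\\
X_l&=[y_l=0]\,\out{p_0}{\id\otimes 1}\inact\ \mid\ [y_l=1]\,\out{p_1}{\id\otimes1}\inact,
\end{align*}
with new references $p_0,p_1$ for each $l$. The system $\G[F_1[\mathit{Bad}]]$ has size linear in that of the formula.

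Fix any constants as values of $y_1,\dots,y_{l-1}$. We claim that a copy of $F_l[X]$ can reach $X$ if and only if the formula that begins at $Q_l$ is
true for these values. The stores of a copy are never published, and only the displayed threads write to them. The claim follows by downward
induction. For $l=m+1$, the store $r_i$ can be set to $1$ exactly when $C_i$ holds. For an existential quantifier, note that a value other than $0$ and
$1$ satisfies no literal, so it is no better than $0$. For a universal quantifier, $p_c$ can be set to $1$ exactly when a replica that has read $y_l=c$
can reach $X_l$.

Thus the system is unsafe if and only if the formula is true. If all quantifiers are existential, there is no replication, and we have a reduction from
satisfiability.
\end{proof}

\subsection{A single lock}

Without separation, $\Theta^*$ may exceed the ordinary needs of a system. For example, if $a'$ is a free channel, then
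$(\nu a)(\out{a}{0}\inact\mid\repl\,\inp{a}{z}\out{a'}{r}\inact)$ disseminates $r$ at most once in a run, but unboundedly often in robust runs. We now
show that some loss of this kind is unavoidable.

\begin{thm}[Optimality]\label{thm:lock}
For the fixed policy above, the set of safe systems is not recursively enumerable. This holds even for systems in which there is only one channel, this
channel carries only the constant $0$, and no replication contains a restriction or another replication. Consequently, no type system with a recursively
enumerable acceptance relation is both sound and complete for safety.
\end{thm}

\begin{proof}
We reduce from the halting problem for deterministic two-counter machines started with zero counters~\cite{Min67}, in two stages.

\emph{Programs with a bag.} Such a program has finitely many registers, which hold constants and include $U$, $V$ and $W$. It also has a multiset of
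triples, the \emph{bag}. Initially the registers hold $0$ and the bag is empty. A line of the program assigns to a register a constant, the value of a
register, or an arbitrary input; or branches on an equality; or halts; or executes $\mathsf{put}$ or $\mathsf{get}$. Here $\mathsf{put}$ adds $(U,V,W)$ to
the bag, and $\mathsf{get}$ moves an arbitrary triple from the bag into $U,V,W$.

We represent a configuration of the counter machine by a bag
\[
\{(z_j,z_{j-1},\gamma_j):1\le j\le m\},\qquad \gamma_j\in\{0,1,2\},
\]
where $z_0=0$, the constants $z_0,\dots,z_m$ are distinct, and a register $\mathit{Head}$ holds $z_m$. Counter $i$ is the number of $j$ with $\gamma_j=i$. An
instruction that increments counter $i$, or tests it for zero and otherwise decrements it, is simulated as follows. A failed check loops for ever.
\begin{enumerate}
\item $\mathit{New}:=$ input; check $\mathit{New}\ne0$; $\mathit{Cur}:=\mathit{Head}$; $\mathit{Found}:=0$.
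\item While $\mathit{Cur}\ne0$: $\mathsf{get}$; check $U=\mathit{Cur}$ and $U\ne\mathit{New}$; if the instruction is a decrement, $W=i$ and $\mathit{Found}=0$,
then set $W:=0$ and $\mathit{Found}:=1$; $\mathsf{put}$; $\mathit{Cur}:=V$.
\item $U:=\mathit{New}$; $V:=\mathit{Head}$; $W:=i$ for an increment and $W:=0$ for a decrement; $\mathsf{put}$; $\mathit{Head}:=\mathit{New}$. Jump to the next
instruction, which for a decrement is chosen by $\mathit{Found}$.
\end{enumerate}
Since the $z_j$ are distinct, an execution that passes the checks visits each triple once, and confirms that $\mathit{New}$ differs from every $z_j$. It
therefore preserves the representation and performs the instruction correctly. Such an execution exists, because there are infinitely many constants. So
the program can halt if and only if the counter machine halts.

\emph{From programs to systems.} Each register becomes a restricted store. Two more stores, $\mathit{pc}$ and $\op$, hold the current line and the pending bag
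operation. For a channel $a:\G[\prp[\g]]$, write $\mathsf{acq}.P=\inp{a}{z}P$ and $\mathsf{rel}.P=\out{a}{0}P$. Put
\begin{align*}
\mathit{Step}={}&\repl\,\mathsf{acq}.\,\wait(\op,\mathsf{idle}).\,L,\\
\mathit{Bag}={}&\repl\,\mathsf{acq}.\,\wait(\op,\mathsf{put}).\,\inp{U}{x_1\otimes y_1}\inp{V}{x_2\otimes y_2}\inp{W}{x_3\otimes y_3}
\out{\op}{\id\otimes\mathsf{idle}}\mathsf{rel}.\\
&\ \ \mathsf{acq}.\,\wait(\op,\mathsf{get}).\,\out{U}{x_1\otimes y_1}\out{V}{x_2\otimes y_2}\out{W}{x_3\otimes y_3}
\out{\op}{\id\otimes\mathsf{idle}}\mathsf{rel}.\,\inact .
\end{align*}
The sequential process $L$ reads $\mathit{pc}$ and finds the current line by a cascade of tests. It performs this line by reads, tests and writes, writes the
next line to $\mathit{pc}$, and ends with $\mathsf{rel}.\inact$. An input to a register $R$ is $\inp{\mathit{in}}{x\otimes y}R!\langle x\otimes y\rangle$. For
$\mathsf{put}$ and $\mathsf{get}$, the process $L$ only writes the name of the operation to $\op$. For the halting line it is $\mathit{Bad}$. With $\tilde R$ the
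list of registers, the system is
\[
\G\big[(\nu a)(\nu \mathit{pc}{:=}1)(\nu\op{:=}\mathsf{idle})(\nu\tilde R{:=}0)\,(\mathsf{rel}.\inact\mid\mathit{Step}\mid\mathit{Bag})\big].
\]

No name is ever published. At most one thread holds the lock, that is, has passed an $\mathsf{acq}$ and not yet completed the next $\mathsf{rel}$; initially this is
the thread $\mathsf{rel}.\inact$. Only the holder accesses the stores. If it fails a $\wait$, or blocks because an input has an identity other than $\id$, no store is
accessed again. Otherwise it performs one line of the program, or the pending bag operation. The bag is represented by the replicas of $\mathit{Bag}$ that have
completed their first half and not begun their second. Hence every run follows an execution of the program. Conversely, every execution is followed by the run that
always passes the lock to the appropriate replica. Such a replica is waiting for the lock, since a $\mathit{Step}$ intervenes between any two bag operations.

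So the system is safe if and only if the counter machine does not halt. The set of machines that do not halt is not recursively enumerable.
\end{proof}

\section{Use Case}

We return to the consent register of Example~\ref{ex:consent}. Let $\mathsf{file}$ be the private type of the data behind $r$, and let $e$ be the charge of the
auditors for $\diss\ \mathsf{Police}$ on $\mathsf{file}$. No channel is restricted, so the system and the variants below are separated, and $\Theta^*(e)=\need(e)$.

\paragraph{Withdrawal only.}
No thread sends $\cs$, so $\cs$ is never published. The only derivable offer on it is $\cs!(\id\otimes\no)$, and the root never writes to it. In a justified history
the store thus holds $\id\otimes\yes$ until an \rn{Open}, and is open from then on. An auditor passes its first test only by a \rn{Get}. Its second read is then also
a \rn{Get}, and returns $\no$. Hence $\Theta^*(e)=0$, whereas $\Theta(e)=\omega$. The system can be approved under a policy that forbids all dissemination to the police.

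\paragraph{One renewal.}
Add the single thread $\out{\cs}{\id\otimes\yes}\inact$ to $\mathsf{Patient}$. Now there is a justified history in which the root opens the store, an auditor at level $1$
gets $\no$, the root writes $\yes$, and the auditor reads $\yes$. The output of $r$ is activated at level $1$, so $\Theta^*(e)=\omega$. The proof of Theorem~\ref{thm:exact}
turns this history into the offending runs: any number of auditors read $\no$, wait for the one renewal, and then all report it. If we also remove the replication from
$\mathsf{Audit}$, the output occurs at level $0$ and $\Theta^*(e)=1$.

\section{Related work}

The calculus, the policies and the notion of an interface are due to Kouzapas and Philippou~\cite{KP17}, building on~\cite{KP15,KoP15}. Pitsiladis and Stefaneas implemented
type checking for a version of the calculus~\cite{PS18} and translated business process diagrams into it~\cite{PS24}. Recently Vanezi, Kouzapas and Philippou~\cite{VKP26}
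combined personal data stores with multiparty session types, and proved subject reduction and purpose fidelity. Their guarantee concerns purposes given as protocols, and it is
a sufficient condition. We know of no earlier completeness or tight complexity result for policy compliance in the Privacy calculus.

Our technique descends from the verification of a leader and arbitrarily many contributors that share a register without locks, studied by Hague~\cite{Hag11} and by Esparza,
Ganty and Majumdar~\cite{EGM16}. The copycat principle is taken from this work. La Torre, Muscholl and Walukiewicz~\cite{LMW15} treated hierarchical systems. Closest to our
setting is the work of Muscholl, Seidl and Walukiewicz~\cite{MSW17}, who proved reachability decidable for processes that recursively spawn arbitrarily many children. Their
processes have richer control than ours, but their variables have finite domains and are either global or shared between a parent and its children. Our stores hold data from an
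infinite domain and are visible to all descendants, their references can be published and passed on, and we compute exact numbers of events.

Godbole, Krishna and Meyer~\cite{GKM21} use a similar infinite-supply property for the release-acquire memory model. They obtain PSPACE-completeness when the distinguished threads
are loop-free, and undecidability when the replicated threads may use compare-and-swap. Abdulla et al.~\cite{AAN26} study parameterized reachability for register machines with data,
and prove PSPACE-completeness for a single shared register. That locks destroy decidability is a recurring theme of this literature. The linked list in Theorem~\ref{thm:lock} follows a
known idea from Petri nets whose tokens carry pairs of data~\cite{Las16}.

Complete analyses are also available for depth-bounded processes~\cite{Mey08,WZH10,DS20}, where coverability is not primitive recursive~\cite{Bal22}. If data are counted as names, this
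class is incomparable with ours. Depth-bounded processes may use locks, while the replicas of a separated system may hold arbitrarily long chains of linked data values.

\section{Conclusions}

In this paper we have given a converse to the safety theorem of the Privacy calculus. The interface $\Theta^*$ records exactly the permissions that a system needs against an adversary
who may take over shared channels. For separated systems it records exactly the permissions needed in ordinary runs. It is computable in polynomial space, which matches the lower bound,
and one shared lock already rules out any effective and complete method.

Exactness has a price. Unlike the interface of~\cite{KP17}, ours is not computed one component at a time. By Proposition~\ref{prop:cons}, the cheaper check can be tried first. Also, like
the original theorem, our results concern the exercise of permissions, and do not bound what an observer can infer from permitted actions. Finally, our complexity bounds are for the monadic
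calculus with equality tests. Stores that hold tuples, and ordered data, are natural cases to consider next.

\end{document}
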